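\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmq}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\title{Strings, Echelon Forms and Cluster Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assem, Dupont, Schiffler and Smith showed that the cluster character of a string module over a 2-Calabi-Yau tilted algebra is given, up to an explicit monomial, by a product of $2\times2$ matrices. We give a short proof of their theorem. Its main step sorts the submodules by the zero pattern of their reduced echelon basis, and shows that each stratum is either a single coordinate submodule or a product with $\kk^*$.
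\end{abstract}

\maketitle

\section*{Introduction}

The cluster variables of Fomin and Zelevinsky \cite{FZ1} are defined by a recursion, and it is natural to ask for closed expressions. Cluster characters, due to Caldero and Chapoton \cite{CC} and extended by Palu \cite{Palu} and by Fu and Keller \cite{FK}, provide such expressions in terms of Euler characteristics of Grassmannians of submodules. Friezes provide others, in types $\mathbb A$ and $\widetilde{\mathbb A}$, in terms of products of $2\times2$ matrices \cite{ARS}.

Assem, Dupont, Schiffler and Smith connected the two descriptions. For a string module $M$ over a 2-Calabi-Yau tilted algebra $\End_\CC(T)$, they defined a matrix product $L_M$ and a normalising vector $\nn_M$, and proved \cite[Theorem 5.11]{ADSS} that the cluster character of $M$ is
$$X^T_M=\frac{1}{\xx^{\nn_M}}L_M.$$
Their proof first treats type $\mathbb A$, using frieze recurrences, almost split sequences, the theorem of Fu and Keller and the separation formula of \cite{FZ4}. It then passes to arbitrary strings by means of a theorem of Haupt \cite{Haupt}.

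The first of these steps can be shortened. It is by now familiar that products of $2\times 2$ matrices enumerate matchings of snake graphs \cite{MW} and order ideals of fence posets \cite{KO,KOY}, and our Lemma \ref{lem:matrix} is an expansion of this kind. The real difficulty is to show that the Euler characteristic of a Grassmannian of submodules of $M$ counts the submodules spanned by vectors of the string basis. Cerulli Irelli \cite{CI} proved this for orientable strings with one action of the multiplicative group. For general strings, one diagonal action is not enough (see Section \ref{section:example}). Haupt therefore used a sequence of gradings, each acting on the fixed locus of the preceding ones, and applied the fixed point theorem of \cite{BB} at every stage. Jun and Sistko \cite{JS} reported a gap in the construction of this sequence and repaired it using universal gradings. Riordan \cite{Riordan} recently recast the iteration in terms of idempotent loops. Lorscheid \cite{Lorscheid} obtained decompositions into affine spaces under additional hypotheses on the basis.

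We prove the count directly, by cutting the Grassmannian into strata first and choosing an action afterwards. The zero pattern of an echelon basis partitions the positions of the string into blocks. The first return of the string to a block determines an action of $\kk^*$ on the corresponding stratum, and a monomial in the echelon coefficients has weight one for this action. The stratum is then visibly a product with $\kk^*$. There is no iteration and no fixed point theorem, and the argument is the same in every characteristic. The rest of the proof is a comparison of monomials, and uses no result of \cite{ADSS}.

Several ideas here are borrowed. Actions defined by weights on arrows come from \cite{CI}, and weights which depend on a partition of the basis and act only on a subvariety come from \cite{Haupt}. Stratifying a Grassmannian by the vanishing of coordinates is classical \cite{GGMS}, and Schubert coordinates are used for string modules in \cite{Lorscheid}. Our contribution is the one-step argument of Section \ref{section:grass} and the resulting proof of the formula.

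In Section \ref{section:formula} we recall the matrix formula and expand it. Section \ref{section:characters} deals with cluster characters and the normalisation, and Section \ref{section:grass} with Euler characteristics. The theorem is deduced in Section \ref{section:main}, and Section \ref{section:example} illustrates the stratification.

\section{The matrix formula}\label{section:formula}

\subsection{Notations}
We work over an algebraically closed field $\kk$. Let $Q$ be a finite quiver without loops, with set of points $Q_0$ and set of arrows $Q_1$. An arrow $\alpha$ goes from $s(\alpha)$ to $t(\alpha)$. We write $Q_1(v,w)$ for the set of arrows from $v$ to $w$, and $Q_1(v,-)$ and $Q_1(-,v)$ for the sets of arrows starting and ending at $v$. Each point $v$ carries an indeterminate $x_v$, and we put
$$p_v=\prod_{\alpha\in Q_1(v,-)}x_{t(\alpha)},\qquad q_v=\prod_{\alpha\in Q_1(-,v)}x_{s(\alpha)}.$$
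Modules over an algebra $B=\kk Q/I$, with $I$ admissible, are viewed as representations of $Q$, and $S_v$ is the simple module at $v$. For a module $M$, we extend each $M(\alpha)$ by zero to an endomorphism of the total space $\bigoplus_v M(v)$.

\subsection{Strings and their modules}
A \emph{letter} is an arrow $\beta$ or its formal inverse $\beta^{-1}$, which goes from $t(\beta)$ to $s(\beta)$. A \emph{string} $c=c_1\cdots c_m$, with $m\geq0$, consists of points $v_1,\dots,v_{m+1}$ and letters $c_i$ from $v_i$ to $v_{i+1}$ such that $c_{i+1}\neq c_i^{-1}$ for $1\leq i<m$. We fix such a string, and call the integers $1,\dots,m+1$ its \emph{positions}.

Let $\Gamma$ be the quiver whose points are the positions, with one arrow $\gamma_i$ for each letter $c_i$. If $c_i$ is an arrow $\beta$, then $\gamma_i$ goes from $i$ to $i+1$, and if $c_i=\beta^{-1}$, it goes from $i+1$ to $i$. In both cases $\beta$ is the \emph{label} of $\gamma_i$. The condition $c_{i+1}\neq c_i^{-1}$ says exactly the following.
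\begin{equation}\tag{W}\label{eq:W}
\text{Distinct arrows of $\Gamma$ with the same label share neither source nor target.}
\end{equation}

The representation $M=M_c$ has a basis $z_1,\dots,z_{m+1}$ with $z_i\in M(v_i)$. The map $M(\alpha)$ sends $z_i$ to $z_j$ if $\Gamma$ has an arrow $i\to j$ labelled $\alpha$, and to zero if no arrow with this label starts at $i$. A \emph{string module} over $B$ is a $B$-module of this form \cite{BR}.

A set $J$ of positions is \emph{closed} if no arrow of $\Gamma$ goes from $J$ to its complement. Equivalently, the span $M_J$ of the $z_i$ with $i\in J$ is a submodule of $M$.

\subsection{Expanding the product}
Following \cite[Section 1.3]{ADSS}, put
$$A(\beta)=\mat{x_{t(\beta)}}{0}{1}{x_{s(\beta)}},\qquad A(\beta^{-1})=\mat{x_{t(\beta)}}{1}{0}{x_{s(\beta)}}$$
for every arrow $\beta$, and
$$V_c(i)=\diag\Biggl(\ \prod_{\substack{\alpha\in Q_1(v_i,-)\\ \alpha\neq c_{i-1}^{\pm1},\,c_i^{\pm1}}}x_{t(\alpha)},\ \prod_{\substack{\alpha\in Q_1(-,v_i)\\ \alpha\neq c_{i-1}^{\pm1},\,c_i^{\pm1}}}x_{s(\alpha)}\Biggr)$$
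for every position $i$. Here and below, conditions and factors involving the non-existent letters $c_0$ and $c_{m+1}$ are omitted. The Laurent polynomial attached to $M=M_c$ is
$$L_M=\frac{1}{x_{v_1}\cdots x_{v_{m+1}}}\begin{bmatrix}1&1\end{bmatrix}V_c(1)A(c_1)V_c(2)\cdots A(c_m)V_c(m+1)\begin{bmatrix}1\\1\end{bmatrix}.$$

\begin{lem}\label{lem:matrix}
We have
$$L_M=\frac{1}{x_{v_1}\cdots x_{v_{m+1}}}\sum_{J\text{ closed}}\ \prod_{i\in J}p_{v_i}\prod_{i\notin J}q_{v_i}.$$
\end{lem}

\begin{proof}
For an arrow $\beta$, put $H(\beta)=\diag(x_{t(\beta)},1)$, $H(\beta^{-1})=\diag(1,x_{s(\beta)})$ and
$$a(\beta)=\mat1011,\qquad a(\beta^{-1})=\mat1101.$$
Then $A(\ell)=H(\ell)\,a(\ell)\,H(\ell^{-1})$ for every letter $\ell$.

The product of the $H(\ell)$ over all letters $\ell$ starting at $v_i$ is $D_i=\diag(p_{v_i},q_{v_i})$. As $Q$ has no loops, $V_c(i)$ is the same product with the letters $c_{i-1}^{-1}$ and $c_i$ left out. These two letters are distinct, so $H(c_{i-1}^{-1})V_c(i)H(c_i)=D_i$. Hence
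$$V_c(1)A(c_1)\cdots A(c_m)V_c(m+1)=D_1\,a(c_1)\,D_2\cdots a(c_m)\,D_{m+1}.$$
The sum of the entries of this matrix has one term for each choice of a diagonal entry in every $D_i$. Let $J$ be the set of positions where the first entry is chosen. Then $D_i$ contributes $p_{v_i}$ if $i\in J$, and $q_{v_i}$ otherwise. The matrix $a(c_i)$ contributes $0$ if $\gamma_i$ goes from $J$ to its complement, and $1$ otherwise.
\end{proof}

\section{Cluster characters and normalisation}\label{section:characters}

\subsection{Cluster characters}
The setting of \cite{ADSS} is a \emph{realisable quadruple} $(Q,F,\CC,T)$. Here $Q$ is a finite connected quiver without loops or 2-cycles, and $F$ is a set of pairwise non-adjacent points. The category $\CC$ is Hom-finite, triangulated and 2-Calabi-Yau, with a cluster structure in the sense of \cite{BIRS}, and $T$ is a cluster-tilting object such that $B_T=\End_\CC(T)$ has ordinary quiver $Q$. A $B_T$-module is \emph{unfrozen} if it vanishes on $F$.

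For modules $U$ and $U'$ over a given algebra, write
$$\langle U,U'\rangle=\dim\Hom(U,U')-\dim\Ext^1(U,U'),\qquad \langle U,U'\rangle_a=\langle U,U'\rangle-\langle U',U\rangle.$$
Over $B_T$, the integer $\langle S_v,U\rangle_a$ depends only on the dimension vector $\ee=(e_w)$ of $U$ \cite{Palu}, and is denoted by $\langle S_v,\ee\rangle_a$. The \emph{cluster character} of an indecomposable $B_T$-module $M$ is
$$X^T_M=\sum_{\ee}\chi(\Gr_\ee(M))\prod_{v\in Q_0}x_v^{\langle S_v,\ee\rangle_a-\langle S_v,M\rangle}.$$
Here $\Gr_\ee(M)$ is the projective variety of submodules of dimension vector $\ee$, and $\chi$ is the Euler characteristic with compact support (singular over $\mathbb C$, \'etale in general).

We have $\dim\Ext^1_{B_T}(S_v,S_w)=|Q_1(v,w)|$ by \cite[Lemma III.2.12]{ASS}. Computing $\langle S_v,\ee\rangle_a$ on a semisimple module thus gives $\sum_w e_w\bigl(|Q_1(w,v)|-|Q_1(v,w)|\bigr)$, that is,
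\begin{equation}\label{eq:antisym}
\prod_{v\in Q_0}x_v^{\langle S_v,\ee\rangle_a}=\prod_{w\in Q_0}\Bigl(\frac{p_w}{q_w}\Bigr)^{e_w}.
\end{equation}

\subsection{Normalisation}
Let $M=M_c$ be a string $B_T$-module. Its \emph{blow-up} $\widetilde Q$ is the tree obtained from $\Gamma$ by attaching leaves as follows (see \cite[Section 5.1, in particular Example 5.1]{ADSS}). Let $i$ be a position. For each $\alpha\in Q_1(v_i,-)$ which labels no arrow of $\Gamma$ starting at $i$, add an arrow labelled $\alpha$ from $i$ to a new point. For each $\alpha\in Q_1(-,v_i)$ which labels no arrow of $\Gamma$ ending at $i$, add an arrow labelled $\alpha$ from a new point to $i$. The labels define a morphism of quivers $\Phi:\widetilde Q\to Q$ with $\Phi(i)=v_i$.

Let $\widetilde M$ be the representation of $\widetilde Q$ with $\kk$ at every position, identity maps on the arrows of $\Gamma$, and zero at the new points. The \emph{normalising vector} $\nn_M=(n_v)$ is defined by
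$$n_v=\langle S_v,M\rangle-\sum_{j\in\Phi^{-1}(v)}\langle S_j,\widetilde M\rangle,$$
the first form being taken over $B_T$ and the others over $\kk\widetilde Q$. We put $\xx^{\nn_M}=\prod_{v\in Q_0}x_v^{n_v}$.

In \cite[Definition 5.7]{ADSS}, $v$ only runs over the support of $M$ and its neighbours. This gives the same monomial. Indeed, for any other $v$ the sum is empty, and $\langle S_v,M\rangle=0$ because $\Hom(S_v,-)$ and $\Ext^1(S_v,-)$ vanish on all composition factors of $M$.

\begin{lem}\label{lem:norm}
We have
$$\xx^{\nn_M}\prod_{v\in Q_0}x_v^{-\langle S_v,M\rangle}=\prod_{i=1}^{m+1}\frac{q_{v_i}}{x_{v_i}}.$$
\end{lem}

\begin{proof}
By definition, the left-hand side is the product of the $x_{\Phi(j)}^{-\langle S_j,\widetilde M\rangle}$ over all points $j$ of $\widetilde Q$. The usual formula for the Euler form of an acyclic quiver (see \cite{ASS}) reads
$$\langle S_j,\widetilde M\rangle=\dim\widetilde M(j)-\sum_{j\to j'}\dim\widetilde M(j'),$$
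where the sum is over the arrows of $\widetilde Q$ starting at $j$. So each position $i$ contributes $x_{v_i}^{-1}$, together with a factor $x_{\Phi(j)}$ for every arrow $j\to i$ of $\widetilde Q$. By \eqref{eq:W} and the construction of $\widetilde Q$, every element of $Q_1(-,v_i)$ labels exactly one of these arrows. The product of these factors is therefore $q_{v_i}$.
\end{proof}

\section{Grassmannians of submodules}\label{section:grass}

We use three standard properties of $\chi$: it equals $1$ on a point, it is additive over finite partitions into locally closed subvarieties, and $\chi(\kk^*\times Y)=\chi(\kk^*)\chi(Y)=0$ for every variety $Y$.

Suppose that the positions are partitioned into \emph{blocks}. The \emph{type} of an arrow of $\Gamma$ is the triple formed by its label, the block of its source and the block of its target.

\begin{lem}\label{lem:weights}
If some block has more than one element, then there are integers $d_1,\dots,d_{m+1}$ such that:
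\begin{enumerate}
\item[(a)] for an arrow $i\to j$ of $\Gamma$, the difference $d_j-d_i$ depends only on its type;
\item[(b)] $d_{h'}-d_h=1$ for some positions $h$ and $h'$ in the same block.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r$ be minimal such that $r+1$ lies in the same block as one of $1,\dots,r$. Then $1,\dots,r$ lie in distinct blocks. No arrow $\gamma_i$ with $i<r$ has the type of $\gamma_r$. Indeed, both ends of such an arrow lie in $\{1,\dots,r\}$, so it would share the source $r$ or the target $r$ with $\gamma_r$, contrary to \eqref{eq:W}.

Since the underlying graph of $\Gamma$ is a path, we can define the $d_i$ by putting $d_1=0$ and requiring, for each arrow $i\to j$, that $d_j-d_i$ be $1$ if this arrow has the type of $\gamma_r$, and $0$ otherwise. Then (a) holds. Moreover $d_1=\dots=d_r=0$ and $d_{r+1}=\pm1$, which gives (b).
\end{proof}

The statement below is the one established in \cite{CI,Haupt,JS}.

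\begin{prop}\label{prop:euler}
Let $M=M_c$. Then $\chi(\Gr_\ee(M))$ is the number of closed sets $J$ such that $M_J$ has dimension vector $\ee$.
\end{prop}

\begin{proof}
Every subspace $N$ of $M$ has a unique reduced echelon basis
$$u_i=z_i+\sum_{j>i,\ j\notin J}b_{ij}z_j\qquad(i\in J),$$
where $J$ is its set of pivots. Put $E=\{(i,j)\mid b_{ij}\neq0\}$. The subspaces with a given $J$ form a Schubert cell, on which the $b_{ij}$ are coordinates. Fixing the pair $(J,E)$ therefore partitions $\Gr_\ee(M)$ into finitely many locally closed strata. The non-empty strata with $E=\emptyset$ are the points $M_J$ that we wish to count. It suffices to show that a stratum $Z$ with $E\neq\emptyset$ has the form $\kk^*\times Y$.

View $E$ as the set of edges of a graph on the positions, and take its connected components as blocks. Choose $d_1,\dots,d_{m+1}$ and $h,h'$ as in Lemma \ref{lem:weights}, and let $\lambda\in\kk^*$ act on the vector space $M$ by $\lambda\cdot z_i=\lambda^{d_i}z_i$.

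We first check that $\lambda\cdot N\in Z$ for $N\in Z$. For a block $C$, let $\pi_C$ be the coordinate projection onto the span of the $z_i$ with $i\in C$. Each $u_i$ is supported on one block, so $N$ is stable under every $\pi_C$, and hence under every operator $f=\pi_{C'}M(\alpha)\pi_C$. The non-zero entries of $f$ come from the arrows of type $(\alpha,C,C')$. By (a), there is an integer $k$ such that $\lambda\cdot f(u)=\lambda^kf(\lambda\cdot u)$ for all $u\in M$. Thus $\lambda\cdot N$ is stable under $f$ as well. Summing over $C$ and $C'$, we see that it is stable under $M(\alpha)$. Since the action preserves each $M(v)$, it follows that $\lambda\cdot N\in\Gr_\ee(M)$. Its reduced echelon basis consists of the vectors $\lambda^{-d_i}(\lambda\cdot u_i)$, so that
\begin{equation}\label{eq:scale}
b_{ij}(\lambda\cdot N)=\lambda^{d_j-d_i}\,b_{ij}(N).
\end{equation}
In particular $J$ and $E$ are unchanged, and $\kk^*$ acts on $Z$.

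Now follow a path from $h$ to $h'$ in the graph $E$. Take the factor $b_{ij}$ when an edge $(i,j)$ is crossed from $i$ to $j$, and $b_{ij}^{-1}$ when it is crossed from $j$ to $i$. The product of these factors is a morphism $\varphi:Z\to\kk^*$. By \eqref{eq:scale} and (b),
$$\varphi(\lambda\cdot N)=\lambda^{d_{h'}-d_h}\varphi(N)=\lambda\,\varphi(N).$$
Hence $(\lambda,N)\mapsto\lambda\cdot N$ is an isomorphism $\kk^*\times\varphi^{-1}(1)\to Z$, with inverse $N\mapsto(\varphi(N),\varphi(N)^{-1}\cdot N)$.
\end{proof}

\section{The main theorem}\label{section:main}

\begin{theorem}[{\cite[Theorem 5.11]{ADSS}}]\label{theorem:main}
For every realisable quadruple $(Q,F,\CC,T)$ and every unfrozen string $B_T$-module $M$, we have
$$X^T_M=\frac{1}{\xx^{\nn_M}}L_M.$$
\end{theorem}

\begin{proof}
We compute
\begin{align*}
\xx^{\nn_M}X^T_M
&=\prod_{i=1}^{m+1}\frac{q_{v_i}}{x_{v_i}}\cdot\sum_\ee\chi(\Gr_\ee(M))\prod_{w\in Q_0}\Bigl(\frac{p_w}{q_w}\Bigr)^{e_w}
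&&\text{by \eqref{eq:antisym} and Lemma \ref{lem:norm}}\\
&=\prod_{i=1}^{m+1}\frac{q_{v_i}}{x_{v_i}}\cdot\sum_{J\text{ closed}}\ \prod_{i\in J}\frac{p_{v_i}}{q_{v_i}}
&&\text{by Proposition \ref{prop:euler}}\\
&=L_M&&\text{by Lemma \ref{lem:matrix}.}\qedhere
\end{align*}
\end{proof}

\begin{rmq}
The set $F$ plays no role in the proof, so the formula holds for every string $B_T$-module. Moreover, comparing exponents in Lemma \ref{lem:norm} describes the normalisation without the blow-up:
$$n_v=\langle S_v,M\rangle-\dim M(v)+\sum_{\alpha\in Q_1(v,-)}\dim M(t(\alpha)).$$
\end{rmq}

\section{An example}\label{section:example}

We show why the action has to depend on the stratum. Let $Q$ have two points $v,w$ and three arrows $\alpha,\beta,\delta$ from $v$ to $w$. For $c=\alpha\beta^{-1}\delta\alpha^{-1}\beta\delta^{-1}$, the quiver $\Gamma$ is
$$1\xrightarrow{\ \alpha\ }2\xleftarrow{\ \beta\ }3\xrightarrow{\ \delta\ }4\xleftarrow{\ \alpha\ }5\xrightarrow{\ \beta\ }6\xleftarrow{\ \delta\ }7.$$
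Take $M=M_c$ and $\ee=(1,2)$. A non-zero vector $u=y_1z_1+y_3z_3+y_5z_5+y_7z_7$ spans $N(v)$ for some $N\in\Gr_\ee(M)$ exactly when its images under the three arrows are linearly dependent, that is, when
$$y_3y_5(y_1+y_7)=0.$$
An action $z_i\mapsto\lambda^{d_i}z_i$ which preserves $\Gr_\ee(M)$ must therefore have $d_1=d_7$. It then fixes all the submodules spanned by $z_1+bz_7$, $z_2$ and $z_6$, with $b\in\kk^*$. So no such action has finitely many fixed points.

These submodules form the stratum with $J=\{1,2,6\}$ and $E=\{(1,7)\}$. Its only block with more than one element is $\{1,7\}$, and Lemma \ref{lem:weights} gives $r=6$ and $d=(0,0,0,0,0,0,-1)$. This action does not preserve $\Gr_\ee(M)$, but it is simply transitive on the stratum.

By contrast, the submodules generated by $z_1+bz_3+b'z_5-z_7$, with $b,b'\in\kk^*$, form a stratum with blocks $\{1,3,5,7\}$ and $\{2,4,6\}$. Here $r=2$ and $d=(0,0,-1,-1,-1,0,0)$, and we may take $\varphi=b^{-1}$.

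Only the closed sets contribute to the Euler characteristic. They are $\{1,2,4\}$, $\{1,2,6\}$, $\{2,3,4\}$, $\{4,5,6\}$, $\{2,6,7\}$ and $\{4,6,7\}$, so $\chi(\Gr_\ee(M))=6$.

\end{document}
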